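\documentclass[a4paper,11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\dz}{\mathrm{d}z}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\boldsymbol\gamma}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tail}{\operatorname{Tail}}
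\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}

\begin{document}

\title[H\"older regularity without De Giorgi's iteration]
{H\"older regularity for parabolic fractional $p$-Laplacian\\ without De Giorgi's iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liao's H\"older estimate for parabolic
fractional $p$-Laplace equations with measurable kernels. One argument covers all
$p>1$. The pointwise bound that reduces the oscillation comes from a differential
inequality for a single integral of the solution. Neither De Giorgi's nor Moser's
iteration is used, and neither is any Sobolev or Poincar\'e inequality.

\vskip.2truecm
\noindent{\bf Mathematics Subject Classification (2020):} 35R11, 35K65, 35K67, 35B65

\vskip.2truecm
\noindent{\bf Key Words:} H\"older regularity, fractional $p$-Laplacian, measurable kernels,
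expansion of positivity
\end{abstract}
\maketitle

\section{Introduction}

Let $E\subset\rn$ be open, $T>0$ and $E_T=E\times(0,T]$. The subject of this note is
the equation
\begin{equation}\label{Eq:main}
\partial_t u+\mathscr{L}u=0\quad\text{weakly in } E_T,
\end{equation}
where, for some $p>1$,
\begin{equation}\label{Eq:L}
\mathscr{L}u(x,t)={\rm P.V.}\int_{\rn}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)\,\dy .
\end{equation}
We only assume that the kernel is measurable and that, for some $s\in(0,1)$ and
$C_o,C_1>0$,
\begin{equation}\label{Eq:K}
\frac{C_o}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{C_1}{|x-y|^{N+sp}}
\quad\text{for a.e. }(x,y,t).
\end{equation}
By the {\it data} we mean $s,p,N,C_o,C_1$. The letter $\gm$ stands for positive
constants that depend on nothing else and may change from line to line.

Weak solutions, cylinders and the tail are defined in Section~\ref{S:notion}. The
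following result is due to Liao \cite[Theorem~1.1]{Liao}; our contribution is its proof.

\begin{theorem}\label{Thm:main}
Let $p>1$. Every locally bounded, local weak solution $u$ to
\eqref{Eq:main}--\eqref{Eq:K} in $E_T$ is locally H\"older continuous in $E_T$.
Moreover, there are $\gm>1$ and $\beta\in(0,1)$, depending only on the data, such that
\begin{equation}\label{Eq:osc}
\essosc_{(x_o,t_o)+Q_\varrho(\om^{2-p})}u\le\gm\,\om\Big(\frac{\varrho}{R}\Big)^{\beta}
\end{equation}
whenever $0<\varrho<R<\widetilde R$, the number $\om>0$ satisfies
\begin{equation}\label{Eq:omega}
\om\ge2\essup_{(x_o,t_o)+Q_{\widetilde R}}|u|+\Tail\big(u;(x_o,t_o)+Q_{\widetilde R}\big),
\end{equation}
and $(x_o,t_o)+Q_R(\om^{2-p})\subset(x_o,t_o)+Q_{\widetilde R}\subset E_T$.
\end{theorem}

\begin{remark}
The statement in \cite{Liao} is the case of equality in \eqref{Eq:omega}. The proof
below needs the lower bound in \eqref{Eq:K} only for $x,y\in B_R(x_o)$. Hence, for
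$R\le\frac12$, it also applies when that bound is assumed only for $|x-y|\le1$.
\end{remark}

\subsection{Novelty and Significance}
For measurable kernels, H\"older estimates in the elliptic case can be found in
\cite{Kass,DKP,Cozzi}, and in the parabolic case with $p=2$ in \cite{CCV,FK}. For the
model kernel and $p\ge2$, see \cite{BLS}. Equation \eqref{Eq:main} was treated for all
$p>1$ by Liao \cite{Liao} and, independently, by Adimurthi, Prasad and Tewary
\cite{APT}. Weaker conditions on the tail, which we do not pursue, were considered later
in \cite{BK,KW,Liao-mod,KWZ}.

The proof in \cite{Liao} rests on a Caccioppoli inequality, a parabolic Sobolev
imbedding, two De Giorgi lemmas, a lemma that propagates measure information in time,
and a measure shrinking lemma. These are assembled in one way for $p\le2$, and in another
way, through DiBenedetto's alternatives \cite{DB}, for $p>2$. The proofs in
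\cite{APT,KWZ} use similar lemmas and an exponential change of the time variable, and
they too separate the two ranges of $p$. Every earlier proof of Theorem~\ref{Thm:main}
that we know obtains its pointwise bounds from a Sobolev inequality and an iteration
over levels.

We replace all of these tools by one computation. Given a super-solution $u\ge0$, put
$v=u+1+|x|-\ell(t)$, where the level $\ell$ rises whenever $u$ is large on part of the
unit ball. We follow in time a regularization $\Phi(t)$ of $\int v^{1-q}\,\dx$, for one
fixed large $q$. A point where $v$ has a small value $d$ raises $\Phi$ at a rate of at
most $\gm d^{-q-1}$. If $\Phi\le1$, however, Chebyshev's inequality shows that $v>3d$
on half of the ball of radius $d^{2/s}$ about this point. The interaction with this
half lowers $\Phi$ at the much larger rate $d^{-q-1-p}/\gm$. Consequently
$\Phi'\le\gm$ as long as $\Phi\le1$. So $\Phi$ stays bounded for a definite time, and
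this forces $v>0$. The only induction left is the one over scales.

Several ingredients have a history. A level that is driven, through an ordinary
differential equation, by favorable long-range interactions goes back to Silvestre's work
on equations in non-divergence form \cite{Silv}. For weak solutions, time-dependent
levels absorb the tail in \cite{KW,Liao-mod}. The closest works are two recent papers on
Harnack inequalities. Prasad \cite{Prasad} builds barriers of Silvestre's type for
$p>2$, using a comparison principle and a De Giorgi lemma from \cite{APT}. Cassanello,
De Filippis and Stanko \cite{CDS} obtain positivity by combining moving levels with
De Giorgi's iteration. A nonlocal mechanism for propagating positivity also appears in
\cite{SSY}, where it is attributed to Liao. Thus we claim no novelty for the moving level.

Truncating against a fixed function of $x$, and keeping the favorable interactions in
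the energy estimate, are ideas of \cite{CCV}. Negative powers as test functions come from
Moser's method, cf.~\cite{Kass,FK}. Bounding a nonlocal dissipation from below at a
point, on a well-chosen scale, is in the spirit of \cite{CV,SV}. For elliptic equations,
De Giorgi's iteration was replaced by a continuous version of it in
\cite{Tilli,APT-ell}. What is new here, as far as we know, is that one fixed power and a
continuity argument in time already give the pointwise bound. The argument is nonlocal
in nature, and its constants are not uniform as $s\to1$.

\subsection{Definitions and Notations}\label{S:notion}

\subsubsection{Function Spaces}
For an open set $\Omega\subset\rn$, the space $W^{s,p}(\Omega)$ consists of those
$w\in L^p(\Omega)$ for which
\[
[w]_\Omega^p:=\int_\Omega\int_\Omega\frac{|w(x)-w(y)|^p}{|x-y|^{N+sp}}\,\dx\dy<\infty .
\]
We write $W^{s,p}_o(\mathcal K)$ for the functions in $W^{s,p}(\rn)$ that vanish a.e.\
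outside $\mathcal K$.

\subsubsection{Notion of Weak Solution}
We adopt the definition of \cite{Liao}. Let $I$ be an interval and
\[
\mathscr{E}(u,\vp):=\int_{\rn}\int_{\rn}K\,|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)\big(\vp(x)-\vp(y)\big)\,\dy\dx .
\]
Here and below the time variable is often suppressed. A measurable
$u:\rn\times I\to\rr$ of class
$C_{\loc}(I;L^2_{\loc}(E))\cap L^p_{\loc}(I;W^{s,p}_{\loc}(E))$ is a {\it local weak
super-solution} in $E\times I$ if, for all compact $\mathcal K\subset E$ and
$[t_1,t_2]\subset I$,
\begin{equation}\label{Eq:global}
\essup_{t_1<t<t_2}\int_{\rn}\frac{|u(x,t)|^{p-1}}{1+|x|^{N+sp}}\,\dx<\infty
\end{equation}
and
\begin{equation}\label{Eq:weak}
\int_{\mathcal K}u\vp\,\dx\bigg|_{t_1}^{t_2}-\int_{t_1}^{t_2}\int_{\mathcal K}u\,\partial_t\vp\,\dx\dt
+\int_{t_1}^{t_2}\mathscr{E}(u,\vp)\,\dt\ge0
\end{equation}
for every non-negative
$\vp\in W^{1,2}_{\loc}(I;L^2(\mathcal K))\cap L^p_{\loc}(I;W^{s,p}_o(\mathcal K))$.
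It is a {\it local weak solution} if $-u$ is a local weak super-solution as well.

\subsubsection{Some Notations}
We write $a_\pm=\max\{\pm a,0\}$. The ball of radius $\varrho$ about $x_o$ is
$B_\varrho(x_o)$, and $B_\varrho=B_\varrho(0)$. Further,
$(x_o,t_o)+Q_\varrho(\theta):=B_\varrho(x_o)\times(t_o-\theta\varrho^{sp},t_o)$,
$Q_\varrho:=Q_\varrho(1)$, and
\[
\Tail\big(u;(x_o,t_o)+Q_\varrho\big):=\essup_{t_o-\varrho^{sp}<t<t_o}
\bigg(\varrho^{sp}\int_{\rn\setminus B_\varrho(x_o)}\frac{|u(y,t)|^{p-1}}{|y-x_o|^{N+sp}}\,\dy\bigg)^{\frac1{p-1}} .
\]
If $u$ is a solution, $k,r>0$ and $a\in\rr$, then
\begin{equation}\label{Eq:scaling}
(x,t)\mapsto\pm k^{-1}\big[u(x_o+rx,\,t_o+k^{2-p}r^{sp}t)-a\big]
\end{equation}
is a solution in the transformed domain. Its kernel is
$r^{N+sp}K(x_o+rx,x_o+ry,t_o+k^{2-p}r^{sp}t)$, which obeys \eqref{Eq:K} with the same
constants.

\section{Energy Estimate}\label{S:energy}

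In this section and the next, $\tau\in(0,1)$, $\Q:=B_4\times(-\tau,0)$, and $u$ is a
local weak super-solution in $\Q$, bounded in $\Q$, such that
\begin{equation}\label{Eq:hyp}
u\ge0\ \text{ a.e.\ in }\Q,\qquad
\int_{\rn\setminus B_4}\frac{u_-^{p-1}(y,t)}{|y|^{N+sp}}\,\dy\le1\ \text{ for a.e. }t\in(-\tau,0).
\end{equation}
With $c_o:=4^{-N-sp}C_o$, we introduce
\[
m(t):=c_o\int_{B_1}\big(u(y,t)-3\big)_+^{p-1}\,\dy,\qquad
\ell(t):=\min\Big\{3,\int_{-\tau}^tm(t')\,\dt'\Big\},
\]
and
\[
v(x,t):=u(x,t)+1+|x|-\ell(t)\quad\text{in }\Q .
\]
The function $\ell$ is Lipschitz, $\ell(-\tau)=0$, and $0\le\ell'\le m$ a.e. Let
$A(t):=\{x\in B_4:\,v(x,t)<1\}$. Since $u\ge0$ and $\ell\le3$,
\begin{equation}\label{Eq:A}
|x|<3,\quad u(x,t)<3\quad\text{and}\quad v(x,t)\ge-2\qquad\text{for a.e. }x\in A(t).
\end{equation}

Fix $q:=2+2N/s$ and let $\eps\in(0,\frac14)$. Define
\[
g(a):=(a^{-q}-1)_+\quad\text{for }a\ge\eps,
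\]
and continue $g$ to $a<\eps$ by its tangent line at $\eps$. Then $g$ is convex,
non-increasing and Lipschitz, and it vanishes on $[1,\infty)$. Our test function and
our functional are
\[
\vp:=\begin{cases}g(v)&\text{in }B_4,\\ 0&\text{in }\rn\setminus B_4,\end{cases}
\qquad
\Phi(t):=\int_{B_4}G\big(v(x,t)\big)\,\dx,\quad\text{where }G(a):=\int_a^\infty g .
\]
Both $\vp(\cdot,t)$ and the integrand of $\Phi(t)$ vanish outside $A(t)\subset B_3$; in
particular, $\Phi$ is continuous on $(-\tau,0)$. For $x\in A(t)$, the unfavorable and
the dissipative interactions are
\begin{align*}
\U(x,t)&:=\int_{\rn}K(x,y,t)\big(u(x)-u(y)\big)_+^{p-1}\big(\vp(x)-\vp(y)\big)_+\,\dy,\\
\D(x,t)&:=\int_{\rn}K(x,y,t)\big(u(y)-u(x)\big)_+^{p-1}\big(\vp(x)-\vp(y)\big)_+\,\dy .
\end{align*}

\begin{proposition}\label{Prop:energy}
For all $-\tau<t_1<t_2<0$,
\[
\Phi(t_2)-\Phi(t_1)\le\int_{t_1}^{t_2}\int_{A(t)}(2\,\U-\D)\,\dx\dt .
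\]
\end{proposition}

\begin{proof}
Formally $\partial_tG(v)=(\ell'-\partial_tu)\vp$, so testing with $\vp$ gives
\begin{equation}\label{Eq:chain}
\Phi(t_2)-\Phi(t_1)\le\int_{t_1}^{t_2}\Big[\mathscr{E}(u,\vp)+\ell'(t)\int_{A(t)}\vp\,\dx\Big]\dt .
\end{equation}
This step is justified in Appendix~\ref{A:time}. The integrand of $\mathscr{E}$ is
symmetric in $x$ and $y$. Hence $\mathscr{E}(u,\vp)$ is twice the integral over
$\{\vp(x)>\vp(y)\}$, that is,
\[
\mathscr{E}(u,\vp)=2\int_{A(t)}(\U-\D)\,\dx .
\]
Let $x\in A(t)$, and let $y\in B_1$ satisfy $u(y)>3$. By \eqref{Eq:A} we have
$\vp(y)=0$, $u(y)-u(x)\ge u(y)-3$ and $|x-y|<4$. Keeping only these $y$ in $\D$, we find
$\D\ge m\vp\ge\ell'\vp$. Thus one of the two copies of $\D$ absorbs the last term of
\eqref{Eq:chain}.
\end{proof}

\section{Expansion of Positivity}\label{S:positivity}

We compare $\U$ and $\D$ point by point, in terms of
\[
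d=d(x,t):=\max\{v(x,t),\eps\}\in[\eps,1),\qquad x\in A(t).
\]
The two lemmas below hold for a.e.\ $t\in(-\tau,0)$ and a.e.\ $x\in A(t)$. Their
constants are independent of $\eps$, $\tau$ and $u$.

\begin{lemma}\label{Lm:U}
There is $\gm_1>0$, depending only on the data, such that $\U\le\gm_1d^{-q-1}$.
\end{lemma}

\begin{proof}
The slope of $g$ at $v(x)$ is $-qd^{-q-1}$. By convexity,
\begin{equation}\label{Eq:convex}
\vp(x)-g(b)\le qd^{-q-1}\big(b-v(x)\big)\quad\text{for all }b\in\rr .
\end{equation}
A point $y\in B_4$ contributes to $\U$ only if both $u(x)-u(y)$ and $v(y)-v(x)$ are
positive. The sum of these two numbers is $|y|-|x|$, so each of them is at most $|x-y|$.
We then use \eqref{Eq:convex} with $b=v(y)$.

For $y\notin B_4$, \eqref{Eq:A} gives $|x-y|\ge\frac14|y|$ and
$u(x)-u(y)\le3+u_-(y)$. Moreover, $\vp(x)\le3qd^{-q-1}$ by \eqref{Eq:convex} with $b=1$.
Altogether,
\[
\U\le\gm d^{-q-1}\bigg[\int_{B_4}\frac{|x-y|^p}{|x-y|^{N+sp}}\,\dy
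+\int_{\rn\setminus B_4}\frac{\big(3+u_-(y)\big)^{p-1}}{|y|^{N+sp}}\,\dy\bigg].
\]
The bracket is at most $\gm$, because $s<1$ and \eqref{Eq:hyp} holds.
\end{proof}

For $\eps\le a\le\frac14$ we have $G(a)\ge a\,g(2a)\ge2^{-q-1}a^{1-q}$. As $G$ is
non-increasing, Chebyshev's inequality yields
\begin{equation}\label{Eq:Cheb}
\big|\{y\in B_4:\,v(y,t)\le a\}\big|\le2^{q+1}a^{q-1}\Phi(t)\qquad\text{for }\eps\le a\le\tfrac14 .
\end{equation}

\begin{lemma}\label{Lm:D}
If $\Phi(t)\le1$ and $d\le d_o:=\min\big\{\tfrac1{12},\tfrac12 6^{-q}|B_1|\big\}$, then
\[
\D\ge\tfrac14C_o|B_1|\,d^{-q-1-p}.
\]
\end{lemma}

\begin{proof}
Put $r:=d^{2/s}$. Then $r\le d$, $B_r(x)\subset B_4$, and $d^{q-1}=d\,r^N$ by the choice
of $q$. By \eqref{Eq:Cheb},
\[
\big|\{y\in B_4:\,v(y)\le3d\}\big|\le6^qd\,r^N\le\tfrac12|B_r| .
\]
So $v(y)>3d$ on at least half of $B_r(x)$. For these $y$, since $v(x)\le d$,
\[
u(y)-u(x)\ge v(y)-v(x)-r\ge d,\qquad
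\vp(x)-\vp(y)\ge g(d)-g(3d)\ge\tfrac12d^{-q}.
\]
Therefore
\[
\D\ge\frac{C_o}{r^{N+sp}}\cdot d^{p-1}\cdot\tfrac12d^{-q}\cdot\tfrac12|B_1|r^N,
\]
and it remains to note that $r^{sp}=d^{2p}$.
\end{proof}

\begin{proposition}\label{Prop:positivity}
There is $\tau\in(0,1)$, depending only on the data, such that every bounded local weak
super-solution in $\Q$ with the properties \eqref{Eq:hyp} satisfies
\[
u(x,t)\ge\ell(t)-2\quad\text{for a.e. }(x,t)\in B_1\times(-\tau,0).
\]
\end{proposition}

\begin{proof}
Fix $d_1\in(0,d_o]$ with $\frac14C_o|B_1|d_1^{-p}\ge2\gm_1$, and set
\[
\Lambda:=2\gm_1d_1^{-q-1}|B_3|,\qquad\tau:=\frac1{1+\Lambda}.
\]
Consider a time at which $\Phi\le1$. Where $d\le d_1$, the two lemmas give
$2\,\U-\D\le0$. Where $d>d_1$, Lemma~\ref{Lm:U} gives $2\,\U-\D\le2\gm_1d_1^{-q-1}$.
By Proposition~\ref{Prop:energy},
\[
\Phi(t_2)-\Phi(t_1)\le\Lambda(t_2-t_1)\quad\text{whenever }\Phi\le1\text{ on }[t_1,t_2].
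\]
Since $v\ge1-\ell(t)$, we have $\Phi(t)\le|B_3|\,G\big(1-\ell(t)\big)\to0$ as
$t\downarrow-\tau$. If the continuous function $\Phi$ reached the value $1$ at a first
time $t_2<0$, then letting $t_1\downarrow-\tau$ would give $1\le\Lambda\tau$, which is
false. Thus $\Phi<1$ on $(-\tau,0)$, whatever $\eps$ is. Now \eqref{Eq:Cheb} with
$a=\eps$ shows that
\[
\big|\{y\in B_4:\,v(y,t)\le0\}\big|\le2^{q+1}\eps^{q-1}\quad\text{for all }t\in(-\tau,0).
\]
The function $v$ does not depend on $\eps$. Letting $\eps\to0$, we obtain $v>0$ a.e.\ in
$\Q$, which implies the claim.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}

Let $\tau$ be as in Proposition~\ref{Prop:positivity}. Define $M>6$ and
$\eta\in(\frac12,1)$ by
\[
\tfrac12\tau c_o|B_1|\big(\tfrac12M-3\big)^{p-1}=6,\qquad\eta:=1-\frac1M .
\]
We say that a local weak solution $w$ in $\Q$, for some kernel obeying \eqref{Eq:K}, is
{\it normalized} if $0\le w\le M$ a.e.\ in $\Q$ and
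\begin{equation}\label{Eq:normal}
\int_{\rn}\frac{\dist\big(w(y,t),[0,M]\big)^{p-1}}{|y|^{N+sp}}\,\dy\le1
\quad\text{for a.e. }t\in(-\tau,0).
\end{equation}

\subsection{Reduction of Oscillation}
The class of normalized solutions is preserved under a fixed magnification.

\begin{lemma}\label{Lm:step}
There is $\lambda\in(0,\frac14]$, depending only on the data, such that
$\theta:=\eta^{2-p}\lambda^{sp}\le\frac12$ and the following holds. If $w$ is
normalized, then so is
\[
\widetilde w(x,t):=\eta^{-1}\big[w(\lambda x,\theta t)-a\big]
\]
for $a=0$ or for $a=1$.
\end{lemma}

\begin{proof}
Both $w$ and $M-w$ satisfy \eqref{Eq:hyp}. At each point one of them is at least
$\frac12M$, and hence
\[
c_o\int_{-\tau}^{-\tau/2}\int_{B_1}\Big[(w-3)_+^{p-1}+(M-w-3)_+^{p-1}\Big]\dy\dt\ge6 .
\]
So the level $\ell$ that belongs to one of them equals $3$ on $(-\frac12\tau,0)$. By
Proposition~\ref{Prop:positivity}, that function is at least $1$ a.e.\ in
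$B_1\times(-\frac12\tau,0)$. In other words, for $a=0$ or $a=1$,
\[
a\le w\le a+M-1=a+\eta M\quad\text{a.e.\ in }B_1\times(-\tfrac12\tau,0).
\]
Take $\lambda\le\frac14$ so small that $\theta\le\frac12$. By \eqref{Eq:scaling},
$\widetilde w$ is a solution in $\Q$, and $0\le\widetilde w\le M$ a.e.\ in
$B_{1/\lambda}\times(-\tau,0)\supset\Q$. For all $y$ we have
\[
\dist\big(\widetilde w(y,t),[0,M]\big)\le2\big[1+\dist\big(w(\lambda y,\theta t),[0,M]\big)\big].
\]
Substituting $z=\lambda y$, we see that the integral in \eqref{Eq:normal} for
$\widetilde w$ is at most
\[
2^{p-1}\lambda^{sp}\int_{\rn\setminus B_1}
\frac{\big[1+\dist\big(w(z,\theta t),[0,M]\big)\big]^{p-1}}{|z|^{N+sp}}\,\dz\le\gm\lambda^{sp}.
\]
We finally require $\gm\lambda^{sp}\le1$.
\end{proof}

\subsection{The First Step}
Under the assumptions of Theorem~\ref{Thm:main}, define
\[
w_o(x,t):=\tfrac12+\om^{-1}u\big(x_o+\tfrac14Rx,\ t_o+\om^{2-p}(\tfrac14R)^{sp}t\big).
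\]
This change of variables maps $\Q$ into $(x_o,t_o)+Q_R(\om^{2-p})$, so $w_o$ is a
solution in $\Q$. By \eqref{Eq:omega}, $0\le w_o\le1$ a.e.\ in
$B_{4\widetilde R/R}\times(-\tau,0)$. Elsewhere we use
$\dist(w_o,[0,M])\le|w_o-\frac12|$. The integral in \eqref{Eq:normal} for $w_o$ is then
at most
\[
\om^{1-p}\Big(\frac{R}{4\widetilde R}\Big)^{sp}\big[\Tail\big(u;(x_o,t_o)+Q_{\widetilde R}\big)\big]^{p-1}\le1 .
\]
Hence $w_o$ is normalized.

\subsection{The Induction}
By Lemma~\ref{Lm:step}, for every $j\ge0$ the function
$\eta^{-j}w_o(\lambda^jx,\theta^jt)$ is normalized after subtraction of a constant.
Consequently,
\begin{equation}\label{Eq:decay}
\essosc_{B_{4\lambda^j}\times(-\tau\theta^j,0)}w_o\le M\eta^j .
\end{equation}
Set
\[
\mu:=\min\big\{\lambda,\theta^{\frac1{sp}}\big\},\qquad
\kappa:=\tfrac14\tau^{\frac1{sp}},\qquad
\beta:=\frac{\ln\eta}{\ln\mu}.
\]
Since $\mu\le\frac14<\eta<1$, we have $\beta\in(0,1)$. In the variables of $w_o$, the
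cylinder $(x_o,t_o)+Q_\varrho(\om^{2-p})$ becomes $Q_{4\varrho/R}$. It lies in the
cylinder of \eqref{Eq:decay} if $\varrho/R\le\kappa\mu^j$. When $\varrho/R\le\kappa$, we
take the largest such $j$ and obtain
\[
\essosc_{(x_o,t_o)+Q_\varrho(\om^{2-p})}u\le M\om\,\mu^{j\beta}
\le\frac{M}{(\kappa\mu)^{\beta}}\,\om\Big(\frac{\varrho}{R}\Big)^\beta .
\]
When $\varrho/R>\kappa$, the last bound is trivial, because the oscillation is at most
$\om$. This proves \eqref{Eq:osc}.

Finally, let $(x_o,t_o)$ range over a compact subset of $E_T$. By local boundedness and
\eqref{Eq:global}, one choice of $\widetilde R$, $\om$ and $R$ serves all these vertices.
Two nearby Lebesgue points $(x,t)$ and $(x',t')$ of $u$, with $t,t'<T$, lie in a common
cylinder $(x_o,t_o)+Q_\varrho(\om^{2-p})$ with $t_o\le T$ and $\varrho$ comparable to
$|x-x'|+(\om^{p-2}|t-t'|)^{1/(sp)}$. So \eqref{Eq:osc} shows that $u$ has a locally
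H\"older continuous representative in $E_T$. \qed

\appendix
\section{Time Mollification}\label{A:time}

We prove \eqref{Eq:chain}. Let $J\subset(-\tau,0)$ be a compact interval containing
$[t_1,t_2]$ in its interior. For small $h>0$, put
\[
u_h(\cdot,t):=\frac1h\int_t^{t+h}u(\cdot,t')\,\dt',\qquad v_h:=u_h+1+|x|-\ell(t).
\]
Let $\vp_h:=g(v_h)$ in $B_4\times(t_1,t_2)$ and $\vp_h:=0$ elsewhere, and define
\[
\psi_h(\cdot,t):=\frac1h\int_{t-h}^t\vp_h(\cdot,t')\,\dt' .
\]
Since $u_h\ge0$, both $\vp_h$ and $\psi_h$ vanish for $|x|\ge3$. Averaging in time does
not increase norms, $g$ is Lipschitz, and $u\in L^p(J;W^{s,p}(B_{7/2}))$. Hence the
$\psi_h$ are bounded in the reflexive space
$X:=L^p\big(J;W^{s,p}_o(\overline{B_3})\big)$. They converge to $\vp\chi_{(t_1,t_2)}$ in
$L^p(\rn\times J)$ as $h\to0$, and therefore also weakly in $X$.

The linear functional $\psi\mapsto\int_J\mathscr{E}(u,\psi)\,\dt$ is bounded on $X$, and
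its integrals converge absolutely. Indeed, by H\"older's inequality,
\[
|\mathscr{E}(u,\psi)|\le C_1[u]_{B_{7/2}}^{p-1}[\psi]_{B_{7/2}}
+\gm\int_{B_3}|\psi(x)|\int_{\rn\setminus B_{7/2}}\frac{|u(x)|^{p-1}+|u(y)|^{p-1}}{|y|^{N+sp}}\,\dy\dx,
\]
and the inner integral is essentially bounded on $B_3\times J$ by \eqref{Eq:global} and
the boundedness of $u$.

The function $\psi_h$ is non-negative, Lipschitz in $t$, and zero at both ends of $J$.
So it is admissible in \eqref{Eq:weak}. A shift in time and the identity
$\partial_tu_h=\partial_tv_h+\ell'$ give
\begin{align*}
-\int_J\int_{B_3}u\,\partial_t\psi_h\,\dx\dt
&=\int_{t_1}^{t_2}\int_{B_3}g(v_h)\,\partial_tu_h\,\dx\dt\\
&=-\int_{B_3}G(v_h)\,\dx\bigg|_{t_1}^{t_2}+\int_{t_1}^{t_2}\int_{B_3}\ell'g(v_h)\,\dx\dt .
\end{align*}
Thus \eqref{Eq:weak} reads
\[
\int_{B_3}G(v_h)\,\dx\bigg|_{t_1}^{t_2}\le\int_J\mathscr{E}(u,\psi_h)\,\dt
+\int_{t_1}^{t_2}\int_{B_3}\ell'g(v_h)\,\dx\dt .
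\]
As $h\to0$, we have $v_h(\cdot,t)\to v(\cdot,t)$ in $L^2(B_3)$, uniformly on
$[t_1,t_2]$. Moreover, $v_h\ge-2$, and $g$ and $G$ are Lipschitz on $[-2,\infty)$.
Together with the weak convergence of $\psi_h$, this yields \eqref{Eq:chain}.

\end{document}
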